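\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\KS}{KS}

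\title{Higher Hida and Coleman theories via polar parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Boxer and Pilloni on Hida and Coleman theory in degrees $0$ and $1$ for the modular curve. Classicality is deduced from the action of $U_p$ on the polar parts of algebraic modular forms. The families in degree $1$ are obtained by transposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ordinary modular forms vary in $p$-adic families, by work of Hida \cite{Hi}. Coleman extended this to forms of finite slope \cite{Co97}, and his families make up the eigencurve \cite{CM,Bu07}. Boxer and Pilloni \cite{BP} found counterparts of both theories for the degree $1$ coherent cohomology of the modular curve, and proved that the two degrees are in duality.

We reprove their four main theorems by a shorter route, which rests on two observations. The first is that overconvergent forms can be approximated by algebraic forms on $X_0(p)$ with poles only at the \'etale cusps, and that $U_p$ multiplies the polar parts of such forms by $p^{k-1}$, up to an integral substitution. This is enough to prove classicality. The second is that on an affine curve $\HH^1_c$ is the full dual of $\HH^0$, before any projector is applied. So the families in degree $1$ need no spectral theory of their own.

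Here are the statements. Let $p$ be any prime and let $N\geq 3$ be prime to $p$. We write $X$ for the compactified modular curve of level $\Gamma_1(N)$ over $\Z_p$, $D$ for its cusps and $\omega$ for the Hodge bundle. The special fiber is $X_1$, with ordinary locus $X_1^{\ord}$. In weight $k$, the operators $T_p$ and $U_p$ are the unnormalized Hecke correspondences divided by $p^{\min(1,k)}$. We write $e(T)=\lim T^{n!}$.

\begin{thm}\label{A}
The operator $T_p$ acts on $\RG(X_1,\omega^k)$, $\RG(X_1^{\ord},\omega^k)$ and $\RG_c(X_1^{\ord},\omega^k)$. The projector $e(T_p)$ exists on the first for all $k$, on the second for $k\geq 2$, and on the third for $k\leq 0$. The maps
\begin{align*}
e(T_p)\RG(X_1,\omega^k)&\longrightarrow e(T_p)\RG(X_1^{\ord},\omega^k) &&(k\geq 3),\\
e(T_p)\RG_c(X_1^{\ord},\omega^k)&\longrightarrow e(T_p)\RG(X_1,\omega^k) &&(k\leq -1)
\end{align*}
are quasi-isomorphisms.
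\end{thm}

The proof uses the pole estimate of \cite[Proposition 4.3]{BP}, a geometric form of Serre's bound for the filtration of $f|U$ \cite{Se73}. We derive it in a few lines from the Cartier operator, whose role in Hida theory is developed in \cite{Ca}.

Let $\Lambda=\Z_p[[\Z_p^\times]]$, and let $k:\Lambda\to\Z_p$ be the map induced by $x\mapsto x^k$.

\begin{thm}\label{B}
There are finite projective $\Lambda$-modules $M^0$ and $M^1$, on which the prime-to-$p$ Hecke algebra acts, and canonical equivariant isomorphisms
\[
M^0\otimes_{\Lambda,k}\Z_p\simeq e(T_p)\HH^0(X,\omega^k),\qquad
M^1\otimes_{\Lambda,k}\Z_p\simeq e(T_p)\HH^1(X,\omega^{2-k}(-D))
\]
for all $k\geq 3$. The Serre duality pairings are the specializations of a perfect pairing $M^0\times M^1\to\Lambda$.
\end{thm}

As in \cite{BP}, these modules are the ordinary parts of $\HH^0$ and $\HH^1_c$ of the ordinary locus with $\Lambda$-adic coefficients. In degree $0$ we follow Hida's argument.

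Let $Y=X_0(p)$ be the curve of level $\Gamma_1(N)\cap\Gamma_0(p)$ over $\Q_p$. Let $Y^m$ and $Y^{\et}$ be the loci where the subgroup of order $p$ is multiplicative and \'etale, with dagger spaces $Y^{m,\dagger}$ and $Y^{\et,\dagger}$. A superscript $<s$ denotes the part of slope less than $s$.

\begin{thm}\label{C}
Let $k\in\Z$. On $\HH^i(Y,\omega^k)$, $\HH^i(Y^{m,\dagger},\omega^k)$ and $\HH^i_c(Y^{\et,\dagger},\omega^k)$, the operator $U_p$ is compact and its slopes are $\geq 0$. For all $i$, restriction and corestriction give isomorphisms
\begin{enumerate}
\item $\HH^i(Y,\omega^k)^{<k-1}\simeq\HH^i(Y^{m,\dagger},\omega^k)^{<k-1}$,
\item $\HH^i_c(Y^{\et,\dagger},\omega^k)^{<1-k}\simeq\HH^i(Y,\omega^k)^{<1-k}$.
\end{enumerate}
\end{thm}

This is where our argument differs most from earlier ones. Coleman's proof in degree $0$ is a dimension count in de Rham cohomology \cite{Co96}. Kassaei's \cite{Kas} combines analytic continuation \cite{Bu03} with a gluing lemma. That lemma and the slope bound of \cite{BP} both rest on Bartenwerfer's theorem on the integral cohomology of affinoids \cite{Ba}. Howe's proof \cite{Ho} uses completed cohomology and the modular curve at infinite level. We need only an expansion at the cusps and the finite generation of the coherent cohomology of a proper curve over $\Z_p$; the whole argument is \S\ref{polar}. The factor $p^{k-1}$ has the same origin as in \cite{Kas,BP}. Following polar parts under Hecke operators is a familiar way to prove congruences for weakly holomorphic forms \cite{DJ,AS}, but we have not seen it used to prove classicality.

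Let $\mathcal{C}\to\mathcal{W}$ be the eigencurve of tame level $\Gamma_1(N)$, with its map to weight space.

\begin{thm}\label{D}
The finite slope cohomology in degrees $0$ and $1$ is interpolated by coherent sheaves $\cM^0$ and $\cM^1$ on $\mathcal{C}$, which are in perfect duality over $\mathcal{W}$. For every $k\in\Z$, their fibers over $k$ satisfy
\[
(\cM^0_k)^{<k-1}=\HH^0(Y,\omega^k)^{<k-1},\qquad
(\cM^1_k)^{<k-1}=\HH^1(Y,\omega^{2-k}(-D))^{<k-1},
\]
and the pairing specializes to Serre duality on these spaces.
\end{thm}

The pairings are those of \cite{BP}; the last one includes an Atkin--Lehner twist. Boxer and Pilloni construct the two degrees independently, with higher dimensional Shimura varieties in mind. By giving up this independence we avoid duality on the singular model of $X_0(p)$, local finiteness for profinite modules, complexes of Banach modules, and the construction of a second eigencurve.

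\subsection{Conventions}
No result of \cite{BP} is used. We assume the standard geometry of modular curves, including canonical subgroups and the Igusa tower \cite{DR,Ka}, and the theory of compact operators \cite{Se62}. For Theorem \ref{D} we also use the data that define $\mathcal{C}$, recalled in \S\ref{families}.

A level structure is a point of order $N$, and $\dm{d}$ multiplies it by $d$. On any modular curve, $D$ is the reduced divisor of cusps. A \emph{bundle of weight $k$} is one of $\omega^k$ and $\omega^k(-D)$. For a line bundle $\cL$ we put $\cL'=\cL^{-1}\otimes\Omega^1$. By the Kodaira--Spencer isomorphism $\Omega^1\simeq\omega^2(-D)$, if $\cL$ has weight $k$ then $\cL'$ has weight $2-k$.

For $N=3,4$ the modular curves are stacks whose stabilizers have order prime to $p$. Pushforward to the coarse curve is then exact, preserves vector bundles and respects Serre duality. The proofs apply as written, with orders of vanishing and $q$-expansions read on \'etale charts, and residues on the coarse curve.

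\section{Preliminaries}

\subsection{Compact supports on a curve}\label{supports}
Let $\overline Z$ be a smooth proper curve with a finite flat map $t:\overline Z\to\mathbb{P}^1$. We work in one of two settings.
\begin{enumerate}
\item[(a)] The base is $\Z_p$, $R$ is a $\Z_p$-algebra of finite cardinality, and $Z$ is the curve $t^{-1}(\mathbb{A}^1)$ over $R$. Put $\cA=R[t]$ and $\cR=R((1/t))$.
\item[(b)] The base is $\Q_p$, $R$ is an affinoid algebra, and $Z$ is the dagger curve $\{|t|\leq 1\}$ over $R$. Put $\cA=\varinjlim_{r>1}R\langle t/r\rangle$. Let $\cR$ be the ring of Laurent series over $R$ which converge on $1<|t|\leq r$ for some $r>1$.
\end{enumerate}
Radii are always in $p^{\Q}$. A line bundle $\cL$ on $Z$ has no higher cohomology, and $P=\HH^0(Z,\cL)$ is a finite projective $\cA$-module. The elements of $P\otimes_\cA\cR$ are the sections of $\cL$ near the ends of $Z$. They are Laurent expansions at the missing points in case (a), and germs on the boundary annuli in case (b).

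Cohomology with compact support is computed by the complex $P\to P\otimes_\cA\cR$. In case (b) this is the usual definition. In case (a), Hartshorne's definition \cite{Ha} is $\varprojlim_n\HH^i(\overline Z_R,\mathcal{F}(-n\,t^*\infty))$, where $\mathcal{F}$ is a coherent extension of $\cL$, which we take without sections supported at infinity. The $n$th term is finite, and it is computed by $P\to(P\otimes_\cA\cR)/t^{-n}\widehat{\mathcal{F}}$, where $\widehat{\mathcal{F}}$ is the completion at infinity. Passing to the limit gives the claim. In both cases, therefore,
\[
\HH^0_c(Z,\cL)=0,\qquad \HH^1_c(Z,\cL)=P\otimes_\cA(\cR/\cA).
\]

The sum of the residues at the ends is a map $\int:\HH^1_c(Z,\Omega^1)\to R$. We put $\dm{f,g}=\int fg$ for $f\in\HH^0(Z,\cL)$ and $g\in\HH^1_c(Z,\cL')$. Serre duality on $\overline Z$ is given by the same residues, and we denote it in the same way. Thus, if $\cL$ extends to $\overline Z$, the corestriction $\HH^1_c(Z,\cL')\to\HH^1(\overline Z,\cL')$ is adjoint to restriction.

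We use the standard fact that $\int$ commutes with the trace of differentials along finite flat maps. All our maps are defined over $\Z_p$ or $\Q_p$, so this can be checked in characteristic $0$, at an end with coordinate $z$. There the trace preserves exact forms, and it takes $dz/z$ to the logarithmic derivative of the norm of $z$, which has residue $1$.

The next lemma is well known; for case (b) see \cite{vdP,Cr}.

\begin{lem}\label{dual}
The pairing identifies $\HH^1_c(Z,\cL')$ with the module of continuous $R$-linear forms on $\HH^0(Z,\cL)$. In case \textup{(a)} every form is continuous, and the profinite topology corresponds to pointwise convergence. In case \textup{(b)}, continuous means bounded on the sections over $\{|t|\leq r\}$ for all $r>1$ close to $1$.
\end{lem}

\begin{proof}
By duality for the finite flat map $t$, the trace identifies $\HH^0(Z,\cL')$ with $\Hom_\cA(P,\cA\,dt)$. The assertion now involves only the projective module $P$ and is additive in $P$, so we may take $P=\cA$. Up to sign, a form $\lambda$ corresponds to the series $\sum_{n\geq0}\lambda(t^n)t^{-n-1}dt$. This settles (a). In case (b), $\lambda$ is continuous if and only if $|\lambda(t^n)|=O(r^n)$ for all $r>1$, that is, if and only if the series converges on $|t|>1$.
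\end{proof}

\subsection{Ordinary projectors and slope decompositions}\label{slopes}
If $T$ is an endomorphism of a module of finite cardinality, then $T^{n!}$ is eventually equal to an idempotent $e(T)$. This idempotent commutes with equivariant maps, so it passes to limits and colimits of such modules.

If $u$ is a compact operator on a Banach space $B$ over $\Q_p$ and $s\in\Q$, there is a decomposition $B=B^{<s}\oplus B^{\geq s}$ into closed stable subspaces \cite{Se62}. The first is finite dimensional, with eigenvalues of valuation $<s$. On the second,
\begin{equation}\label{decay}
\|u^n\|=O(p^{-n\tau})\quad\text{for every }\tau<s.
\end{equation}
Indeed, $\det(1-xu)\sum x^nu^n$ is entire \cite[Proposition 10]{Se62}, and the determinant on $B^{\geq s}$ has no zero with $|x|<p^s$.

\section{The Hecke operator $T_p$}

\subsection{The operators $U$, $V$ and $T_p$}\label{UV}
Consider a correspondence of modular curves with projections $a,b$, carrying an isogeny $\pi:a^*E\to b^*E$ of prime degree $\ell$. We put
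\[
[\pi]=\tr_a\circ\,\pi^*\circ b^*,\qquad [\pi^\vee]=\tr_b\circ\,(\pi^\vee)^*\circ a^*.
\]
For the correspondence of all $\ell$-isogenies, with $\ell$ prime to the level, we have $[\pi^\vee]=\dm{\ell}^{-1}[\pi]$. It defines $T_\ell=\ell^{-1}[\pi]$ if $\ell\neq p$, and $T_p=p^{-\min(1,k)}[\pi]$ on $X_{\Q_p}$ if $\ell=p$.

Let $\fX$ be the $p$-adic completion of $X$. Over its ordinary locus $\fX^{\ord}$, let $\pi_0:E\to E/H^{\mathrm{can}}$ be the quotient by the canonical subgroup. Define $\varphi:\fX^{\ord}\to\fX^{\ord}$ by sending $E$ to $E/H^{\mathrm{can}}$, with the level structure that $\pi_0^\vee$ carries to the given one. Then $\dm{p}\varphi$ lifts the absolute Frobenius. Hence $\varphi$ is finite flat of degree $p$, and its trace on functions is divisible by $p$.

Since $\pi_0^\vee$ is \'etale, the inverse of $(\pi_0^\vee)^*$ is an isomorphism $\iota:\varphi^*\omega^k\to\omega^k$, and $\pi_0^*=p^k\iota$. Put
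\[
V=\iota\circ\varphi^*,\qquad U=p^{-1}\tr_\varphi\circ\,\iota^{-1}.
\]
Both operators preserve vanishing at the cusps, and the projection formula reads
\begin{equation}\label{proj}
U(f\cdot Vg)=Uf\cdot g.
\end{equation}
The same definitions apply to any line bundle equipped with such an isomorphism $\iota$. The Frobenius operator of \cite{BP} is $\dm{p}V$; it has the same slopes and ordinary projector as $V$.

\begin{lem}\label{Tp}
Let $\cL$ have weight $k$. For every $\dm{p}$-stable open $W\subset\fX$, the operator $T_p$ acts on $\cL(W)$, compatibly with restriction. On the ordinary locus,
\begin{equation}\label{ES}
T_p=p^{\max(0,1-k)}U+p^{\max(0,k-1)}\dm{p}V.
\end{equation}
\end{lem}

\begin{proof}
In characteristic $p$, an isogeny of degree $p$ is a Frobenius or a Verschiebung. The absolute Frobenius is the identity on the topological space $X_1$, so $a^{-1}W=b^{-1}W$. Thus $T_p$ acts on $\cL(W)[1/p]$. On the ordinary locus, the canonical subgroup contributes $p^k\dm{p}V$ to $[\pi]$. The quotients by the other $p$ subgroups form the fiber of $\varphi$ and contribute $pU$. This gives \eqref{ES}. Finally, a section of $\cL[1/p]$ which is integral on a dense open subset of $W$ is integral, because $X_1$ is reduced.
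\end{proof}

We can cover $\fX$ by two $\dm{p}$-stable affine opens. The resulting \v{C}ech complexes give the action of the correspondence $T_p$ on $\RG(X,\cL)$ and $\RG(X_1,\cL)$.

\subsection{Duality}
The Kodaira--Spencer maps of $a^*E$ and $b^*E$ satisfy
\begin{equation}\label{KS}
\KS_a\circ\,\pi^*=\ell\,\KS_b\quad\text{on }b^*\omega^2.
\end{equation}
This can be checked on $\Tate(q)\to\Tate(q^\ell)$, where both sides send the square of the canonical differential to $\ell^2dq/q$. For $\pi_0$, it says that $\varphi^*=pV$ on differentials. By \eqref{proj}, it follows that \emph{$U$ acts on $\omega^2(-D)=\Omega^1$ as the trace of differentials along $\varphi$}.

\begin{lem}\label{adj}
Let $\cL$ have weight $k$, let $f$ be a section of $\cL$, and let $g$ be a class in $\HH^1$ or $\HH^1_c$ of $\cL'$.
\begin{enumerate}
\item On a proper modular curve over $\Q_p$, and on the ordinary locus if $\ell\neq p$, we have $\dm{[\pi]f,g}=\ell^{k-1}\dm{f,[\pi^\vee]g}$.
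\item On the ordinary locus, we have $\dm{Uf,g}=\dm{f,Vg}$.
\end{enumerate}
\end{lem}

\begin{proof}
In weight $2-k$ we have $\pi^*(\pi^\vee)^*=\ell^{2-k}$. Since $\int$ commutes with traces, \eqref{KS} gives
\[
\dm{[\pi]f,g}=\int\KS_a(\pi^*b^*f\cdot a^*g)=\ell^{k-1}\int\KS_b\bigl(b^*f\cdot(\pi^\vee)^*a^*g\bigr)=\ell^{k-1}\dm{f,[\pi^\vee]g}.
\]
For the same reason, $\int f\cdot Vg=\int U(f\cdot Vg)=\int Uf\cdot g$.
\end{proof}

On the ordinary locus this proof works in both settings of \S\ref{supports}. It also works for the sheaves of $p$-adic weight $\kappa$ used below, with $\ell^k$ replaced by $\kappa(\ell)$. Finally, the identity $k-1-\min(1,k)=-\min(1,2-k)$ shows that on $X$
\begin{equation}\label{Tadj}
\dm{T_pf,g}=\dm{f,\dm{p}^{-1}T_pg}.
\end{equation}

\section{Higher Hida theory}

\subsection{The mod $p$ theory}
Let $\cL$ be a bundle of weight $k$ on $X_1$. The Hasse invariant $A$ has simple zeros, and its divisor is the supersingular divisor $SS$.

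\begin{lem}\label{poles}
For all $k,n\in\Z$, the operator $V$ maps $\cL(-nSS)$ into $\cL(-(pn-k)SS)$, and $U$ maps $\cL((pn+k-2)SS)$ into $\cL(nSS)$.
\end{lem}

\begin{proof}
Diamond operators preserve $SS$, so we may ignore them. Then $\varphi$ is the absolute Frobenius and the question is local at a supersingular point. The isogeny $\pi_0^\vee$ is the Verschiebung, whose differential is $A$. So $Vf=f^p/A^k$, which proves the first claim.

In weight $2$, the operator $U$ is the trace of differentials along Frobenius, that is, the Cartier operator. It therefore preserves regularity. Let $g$ be a local section of $\omega^{2-k}$ of order exactly $n$, so that $Vg$ has order $pn+k-2$. If $f$ has a pole of order at most $pn+k-2$, then $f\cdot Vg$ is regular. So is $U(f\cdot Vg)=Uf\cdot g$, and $Uf$ has a pole of order at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We treat $\omega^k$ and $\omega^k(-D)$ together. Recall that
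\[
\HH^i(X_1^{\ord},\cL)=\varinjlim_n\HH^i(X_1,\cL(nSS)),\qquad
\HH^i_c(X_1^{\ord},\cL)=\varprojlim_n\HH^i(X_1,\cL(-nSS)).
\]
By Lemma \ref{poles} and \eqref{ES}, $T_p$ acts on both systems of sheaves, possibly shifting the index. This gives its action for all $k$.

If $k\geq2$, then $T_p=U$ preserves $\cL(nSS)$ for $n\geq0$. The cohomology of these sheaves is finite, so $e(T_p)$ exists on the colimit. If $k\geq3$, then $pn+k-2\geq n+1$, so $T_p$ kills $\cL((n+1)SS)/\cL(nSS)$. Every transition map is then an isomorphism on ordinary parts.

If $k\leq0$, then $T_p=\dm{p}V$ preserves $\cL(-nSS)$ for $n\geq0$, so $e(T_p)$ exists on the limit. If $k\leq-1$, then $pn-k\geq n+1$, so $T_p$ kills $\cL(-nSS)/\cL(-(n+1)SS)$. We conclude in the same way.
\end{proof}

\subsection{The $p$-adic theory}
Since $\omega$ is ample, Serre duality gives $\HH^1(X,\cL)=0$ for $\cL$ of weight $k\geq3$. Hence $\HH^0(X,\cL)$ is free and reduces to $\HH^0(X_1,\cL)$, and $\HH^1(X,\cL')$ is its $\Z_p$-dual.

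In particular $A^{12}$ lifts to a form $\widetilde A$ on $X$. It has no common zero with the discriminant $\Delta$, so $\Delta^{p-1}/\widetilde A$ is a finite flat map $X\to\mathbb{P}^1$. Modulo $p^n$, the preimage of $\mathbb{A}^1$ is the ordinary locus. We are therefore in setting (a) of \S\ref{supports}.

Let $\fm$ be the radical of $\Lambda$ and $\kappa:\Z_p^\times\to\Lambda^\times$ the universal character. The Igusa tower is a pro-\'etale $\Z_p^\times$-torsor over $\fX^{\ord}$, whose associated line bundle is $\omega$. Pushing it out along $\kappa$ gives an invertible $\mathcal{O}_{\fX^{\ord}}\widehat\otimes\Lambda$-module $\omega^\kappa$, which specializes to $\omega^k$ at every $k\in\Z$. \'Etale isogenies induce isomorphisms of Igusa torsors. So $\iota$, $U$, $V$ and the prime-to-$p$ Hecke operators are defined for $\omega^\kappa$, compatibly with specialization.

Let $\cL_\kappa$ be $\omega^\kappa$ or $\omega^\kappa(-D)$, with specializations $\cL_k$, and put $\cV=\HH^0(\fX^{\ord},\cL_\kappa)$. As $\fX^{\ord}$ is affine, $\cV$ is $\fm$-adically complete, $\cV/\fm^n$ is projective over $\Lambda/\fm^n$, and $\cV\otimes_{\Lambda,k}\Z_p=\HH^0(\fX^{\ord},\cL_k)$.

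\begin{thm}\label{H0}
The projector $e(U)$ exists on $\cV$, and $M^0=e(U)\cV$ is finite projective over $\Lambda$. The map
\[
i_k:e(T_p)\HH^0(X,\cL_k)\longrightarrow M^0\otimes_{\Lambda,k}\Z_p,\qquad f\longmapsto e(U)f,
\]
is an isomorphism for $k\geq3$.
\end{thm}

\begin{proof}
We have $\cV/\fm=\bigoplus_{k=3}^{p+1}\HH^0(X_1^{\ord},\cL_k)$. By the proof of Theorem \ref{A}, its ordinary part is finite, and each of its elements is killed by a monic polynomial in $U$. The latter property passes to finite sums, quotients and extensions. Each $\fm^n\cV/\fm^{n+1}\cV$ is a quotient of a finite sum of copies of $\cV/\fm$, so $\cV/\fm^n$ has the property too. Thus $\cV/\fm^n$ is a union of finite $U$-stable submodules, and $e(U)$ exists.

The module $M^0/\fm^n$ is a direct summand of $\cV/\fm^n$, hence projective over $\Lambda/\fm^n$. It is finite because $M^0/\fm$ is. So $M^0$ is finite projective. For $k\geq3$, the map $i_k$ is a map of finite free $\Z_p$-modules. Modulo $p$ we have $T_p=U$, and $i_k$ is the isomorphism of Theorem \ref{A}.
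\end{proof}

\subsection{Serre duality}
The group $\HH^1_c(\fX^{\ord},\cL_\kappa')$ is by definition the limit of the groups $\HH^1_c$ with coefficients in $\cL'_\kappa/\fm^n$. Theorem \ref{B} follows from Theorem \ref{H0} and the next statement.

\begin{thm}
The projector $e(V)$ exists on $\HH^1_c(\fX^{\ord},\cL'_\kappa)$. Its image $M^1$ is finite projective, and the pairing $M^0\times M^1\to\Lambda$ is perfect. For all $k$ we have $M^1\otimes_{\Lambda,k}\Z_p=e(V)\HH^1_c(\fX^{\ord},\cL_k')$. Let
\[
j_k:M^1\otimes_{\Lambda,k}\Z_p\longrightarrow e(T_p)\HH^1(X,\cL_k')
\]
be corestriction followed by $e(T_p)$. Then $\dm{i_kf,g}=\dm{f,j_kg}$, and $j_k$ is an isomorphism for $k\geq3$.
\end{thm}

\begin{proof}
Lemma \ref{dual}, applied over each $\Lambda/\fm^n$, gives $\HH^1_c(\fX^{\ord},\cL'_\kappa)=\Hom_\Lambda(\cV,\Lambda)$. By Lemma \ref{adj}, $V$ is the transpose of $U$. So $V^{n!}$ converges to the transpose of $e(U)$, and $M^1=\Hom_\Lambda(M^0,\Lambda)$. The same holds in weight $k$. As $M^0$ is finite projective, its dual commutes with specialization, which proves the claim about $M^1\otimes_{\Lambda,k}\Z_p$.

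Let $\overline g$ be the corestriction of $g$. Since $e(V)g=g$ and $e(T_p)f=f$, equation \eqref{Tadj} gives
\[
\dm{i_kf,g}=\dm{f|_{\fX^{\ord}},g}=\dm{f,\overline g}=\dm{f,e(T_p)\overline g}=\dm{f,j_kg}.
\]
For $k\geq3$, Serre duality and \eqref{Tadj} make the ordinary parts of $\HH^0(X,\cL_k)$ and $\HH^1(X,\cL_k')$ dual to each other. So $j_k$ is the transpose of the isomorphism $i_k$.
\end{proof}

The maps $i_k$ and $j_k$ are Hecke equivariant, because prime-to-$p$ correspondences commute with restriction, corestriction, $U$, $V$ and $T_p$.

\section{Higher Coleman theory}

\subsection{The modular curve $X_0(p)$}\label{curve}
The curve $Y$ classifies pairs $(E,H)$ with $H$ of order $p$. Write $D=D^m\sqcup D^{\et}$, where $D^m$ consists of the cusps at which $H=\mu_p$. Let $\pi_H:E\to E/H$ be the quotient map, and consider the modular unit
\[
t=p^{-12}\,\pi_H^*\Delta(E/H)/\Delta(E),
\]
classically $\Delta(pz)/\Delta(z)$. On $(\Tate(q),\mu_p)$ it is $q^{p-1}$ times a unit of $\Z[[q]]$. On $(\Tate(q^p),\dm{q})$ it is $p^{-12}q^{1-p}$ times such a unit. So $t:Y\to\mathbb{P}^1$ is finite flat, and its poles are the points of $D^{\et}$.

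At a point of good reduction, $|t|=p^{12(1-\deg H)}$. Here $\deg H\in[0,1]$ is the valuation of $\pi_H^*$ on integral differentials, and it equals $1$ exactly when $H$ is multiplicative. Putting $Y(r)=\{|t|\leq r\}$, we find that $Y(1)=Y^m$, and that the $Y(r)$ with $r>1$ close to $1$ are its usual strict neighborhoods. So $Y^{m,\dagger}$ is in setting (b) of \S\ref{supports}.

Let $\cL$ have weight $k$, and put
\[
P=\HH^0(Y\smallsetminus D^{\et},\cL),\qquad
B_r=\HH^0(Y(r),\cL)=P\otimes_{\Q_p[t]}\Q_p\langle t/r\rangle.
\]
The module $P$ is finite free over $\Q_p[t]$. Hence \emph{$P$ is a dense subspace of $B_r$}, and the restriction $B_{r'}\to B_r$ is injective and compact for $r'>r$. Since $Y^m$ is the generic fiber of $\fX^{\ord}$, we may give $B_1$ the norm with unit ball $\HH^0(\fX^{\ord},\cL)$.

\subsection{The $U_p$-operator}\label{Up}
The correspondence underlying $U_p$ classifies triples $(E,H,H')$ with $H'\neq H$. Its projections are $a=(E,H)$ and $b=(E/H',E[p]/H')$, and its isogeny is $\pi=\pi_{H'}$. We put $U_p=p^{-\min(1,k)}[\pi]$ and $U=p^{-1}[\pi]$. On $B_1$ this $U$ is the operator of \S\ref{UV}.

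We use the Katz--Lubin theorem in the following form \cite[Theorems 3.1 and 3.10.7]{Ka}, \cite[Theorem 3.3]{Bu03}. For $r$ close to $1$, the map $\varphi$ extends to a finite flat map $Y(r)\to Y(r^p)$. Moreover $b$ identifies $a^{-1}Y(r^p)$ with $Y(r)$, and $a$ then becomes $\varphi$.

So $U$ maps $B_r$ to $B_{r^p}$. For $r>1$ close to $1$, it is therefore compact on $B_r$, and $B_r^{<s}$ does not depend on $r$. This is the meaning of compactness and of slope decompositions on $\HH^0(Y^{m,\dagger},\cL)=\varinjlim B_r$, and likewise on its dual $\varprojlim B_r^*$. Since $U$ preserves the unit ball of $B_1$, its slopes are $\geq0$. Thus
\begin{equation}\label{bound}
\text{$U_p$ has slopes $\geq\max(0,1-k)$ on $\HH^0(Y^{m,\dagger},\cL)$ and on $\HH^0(Y,\cL)$.}
\end{equation}

\subsection{Polar parts and classicality}\label{polar}
Let $\cY$ be the Deligne--Rapoport model of $Y$, which is proper and flat over $\Z_p$. Its cusps lie in the smooth locus and are \'etale over $\Z_p$ \cite{DR}. The bundle $\cL$ extends to $\cY$. Put $P^\circ=\HH^0(\cY\smallsetminus D^{\et},\cL)$, so that $P=P^\circ[1/p]$. The elements of $P^\circ$ have norm $\leq1$ in $B_1$. Let $\Pi=\HH^0(\cY,\cL(\infty D^{\et})/\cL)$ be the module of integral polar parts. It is torsion free, and there is an exact sequence
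\begin{equation}\label{ML}
0\longrightarrow\HH^0(\cY,\cL)\longrightarrow P^\circ\xrightarrow{\ \pol\ }\Pi\longrightarrow\HH^1(\cY,\cL).
\end{equation}
The last module is finitely generated, so its torsion is killed by some $p^c$.

\begin{prop}\label{key}
The operator $U$ preserves $P$, and for all $n\geq0$
\[
U^nP^\circ\subset\HH^0(Y,\cL)+p^{n(k-1)-c}P^\circ.
\]
\end{prop}

\begin{proof}
The correspondence takes non-cuspidal points to non-cuspidal points and $D^m$ to $D^m$, so $U$ preserves $P$. We compute the polar part of $Uh$ for $h\in P$.

After an unramified extension of scalars, the formal neighborhood of an \'etale cusp in $\cY$ carries the pair $(\Tate(x^p),\dm{x})$, where $x$ is a power of the local parameter $q$. The possible subgroups $H'$ are $\mu_p$ and the $\dm{\zeta x}$ with $\zeta^p=1$, $\zeta\neq1$.

The quotient by $\dm{\zeta x}$ is $(\Tate(\zeta x),\mu_p)$. It lies at a multiplicative cusp, where $h$ is a section of $\cL$. These terms contribute no polar part.

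The quotient by $\mu_p$ is $(\Tate(x^{p^2}),\dm{x^p})$, and this isogeny multiplies the canonical differential by $p$. The corresponding term of $Uh$ is therefore $p^{k-1}$ times the expansion of $h$ at an \'etale cusp, with $q^p$ substituted for the parameter, up to a root of unity. This substitution preserves integrality and preserves $\cL$, so it induces an endomorphism $\Phi$ of $\Pi$. We have shown that
\[
\pol(Uh)=p^{k-1}\,\Phi(\pol h).
\]

Now let $h\in P^\circ$. Then $\Phi^n(\pol h)$ lies in $\Pi$, and it is the polar part of $p^{-n(k-1)}U^nh\in P$. Its image in $\HH^1(\cY,\cL)$ is therefore torsion. By \eqref{ML}, there is $h_n\in P^\circ$ with polar part $p^c\Phi^n(\pol h)$. The difference $U^nh-p^{n(k-1)-c}h_n$ has no poles.
\end{proof}

\begin{thm}\label{classical}
Every element of $\HH^0(Y^{m,\dagger},\cL)$ of slope $<k-1$ for $U$ lies in $\HH^0(Y,\cL)$.
\end{thm}

\begin{proof}
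Fix $r>1$ close to $1$, and write $B_r=B'\oplus B''$ with $B'=B_r^{<k-1}$ and $B''=B_r^{\geq k-1}$. Choose $\tau<k-1$ larger than all the slopes on $B'$. We use a bar for images in the quotient of $B_1$ by the finite dimensional $U$-stable subspace $\HH^0(Y,\cL)$. This quotient is a Banach space.

Let $h\in P$, and write $h=h'+h''$ accordingly. Proposition \ref{key} gives $|U^n\overline h|=O(p^{-n(k-1)})$, and \eqref{decay} gives $|U^n\overline{h''}|=O(p^{-n\tau})$. Hence $|U^n\overline{h'}|=O(p^{-n\tau})$. On the finite dimensional space $\overline{B'}$, all slopes are $<\tau$, so $\|U^{-n}\|=o(p^{n\tau})$. It follows that $\overline{h'}=0$, that is, $h'\in\HH^0(Y,\cL)$.

Since $P$ is dense in $B_r$ and $B'$ is finite dimensional, every element of $B'$ is of the form $h'$.
\end{proof}

\subsection{The duality pairing}
The Atkin--Lehner map $(E,H)\mapsto(E/H,E[p]/H)$ exchanges $Y^{m,\dagger}$ and $Y^{\et,\dagger}$. Let $w$ be the pull-back along it, acting on the coefficients by the inverse of $(\pi_H^\vee)^*$. For the $U_p$-correspondence we have
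\begin{equation}\label{AL}
[\pi^\vee]\,w=\dm{p}^{-1}w\,[\pi].
\end{equation}
Indeed, at $(E,H)$ both $[\pi^\vee]w$ and $w[\pi]$ are sums over the quotients of $E$ by the cyclic subgroups of order $p^2$ containing $H$, and their level structures differ by $\dm{p}$. This is an identity of correspondences, so it also holds on cohomology with compact support.

By \S\ref{Up}, on $\HH^1_c(Y^{m,\dagger},\cL')$ the operator $[\pi^\vee]$ is $\varphi^*$ followed by $\pi_0^*$. So it equals $p^{2-k}V$. Thus $[\pi]$ acts on $\HH^1_c(Y^{\et,\dagger},\cL')$, and on that space
\begin{equation}\label{Vw}
p^{2-k}\,Vw=\dm{p}^{-1}w\,[\pi].
\end{equation}
Put $(f,g)=\dm{f,wg}$.

\begin{lem}\label{transpose}
This pairing identifies $\HH^1(Y,\cL')$ with the dual of $\HH^0(Y,\cL)$, and $\HH^1_c(Y^{\et,\dagger},\cL')$ with the continuous dual of $\HH^0(Y^{m,\dagger},\cL)$. Corestriction is the transpose of restriction. In both cases, $(U_pf,g)=(f,\dm{p}^{-1}U_pg)$.
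\end{lem}

\begin{proof}
The first two sentences follow from Serre duality and \S\ref{supports}. We have
\[
([\pi]f,g)=p^{k-1}(f,\dm{p}^{-1}[\pi]g),
\]
on $Y$ by Lemma \ref{adj}(1) and \eqref{AL}, and on the dagger spaces by Lemma \ref{adj}(2) and \eqref{Vw}. Now normalize as in \eqref{Tadj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The groups $\HH^1(Y^{m,\dagger},\omega^k)$ and $\HH^0_c(Y^{\et,\dagger},\omega^k)$ vanish. In degree $0$, compactness and the slope bound \eqref{bound} were proved in \S\ref{Up}. Apply Lemma \ref{transpose} with $\cL=\omega^{2-k}(-D)$, noting that $\dm{p}$ has finite order and commutes with $U_p$. We find that $U_p$ is compact on $\HH^1(Y,\omega^k)$ and $\HH^1_c(Y^{\et,\dagger},\omega^k)$, with slopes $\geq\max(0,k-1)$.

These bounds show that both sides vanish in (1) for $i=1$, and in (2) for $i=0$. For $i=0$, statement (1) holds for either bundle of weight $k$: if $k\leq1$ both sides vanish, and if $k\geq2$ then $U_p=U$ and Theorem \ref{classical} applies. Finally, (2) for $i=1$ is the transpose of this statement for $\omega^{2-k}(-D)$.
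\end{proof}

\subsection{$p$-adic variation}\label{families}
We recall the two facts which define the eigencurve. They concern degree $0$ only and do not involve classicality.
\begin{enumerate}
\item[(i)] For each affinoid open $\Sp R\subset\mathcal{W}$, there is a line bundle $\omega^\kappa$ over $R$ on a strict neighborhood of the ordinary locus of $X$ \cite{Pi,AIS,AIP}. It is compatible with restriction in $R$ and specializes to $\omega^k$ at integer weights. The isomorphism $\iota$ and the action of prime-to-$p$ isogenies extend to it. As in \S\ref{Up}, $U$ is then compact on the projective Banach $R$-module $B_{r,R}=\HH^0(Y(r)\times\Sp R,\omega^\kappa)$, for $r>1$ close to $1$.
\item[(ii)] Suppose that the characteristic series of $U$ is a product of two coprime factors, one of which is a polynomial $Q$ with $Q(0)=1$ and unit leading coefficient. Let $Q^*$ be the reciprocal polynomial. Then $B_{r,R}=M_Q\oplus K_r$, where $Q^*(U)$ is zero on $M_Q$ and invertible on $K_r$. The module $M_Q$ is finite projective and independent of $r$. The eigencurve is glued from the spectra of the Hecke algebras acting on such modules $M_Q$. The gluing maps come from base change in $R$ and passage to direct factors. See \cite{Co97} and \cite[\S\S3--5]{Bu07}.
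\end{enumerate}
In particular, the modules $M_Q$ glue to a coherent sheaf $\cM^0$ on $\mathcal{C}$.

\begin{proof}[Proof of Theorem \ref{D}]
Put $\omega^{2-\kappa}(-D)=(\omega^\kappa)'$. We pull this bundle back to both $Y^{m,\dagger}$ and $Y^{\et,\dagger}$. On $Y^{m,\dagger}$, the action of $w$ on coefficients is $\iota$, so $w$ is defined in the family. On
\[
\mathcal{H}=\HH^1_c\bigl(Y^{\et,\dagger}\times\Sp R,\ \omega^{2-\kappa}(-D)\bigr)
\]
we define $U_p$ by $Vw=\dm{p}^{-1}wU_p$. This is the Frobenius pull-back used in \cite{BP}. By \eqref{Vw}, it specializes to $U_p$ at every $k\geq1$.

By Lemmas \ref{dual} and \ref{adj}, the pairing $(f,g)=\dm{f,wg}$ identifies $\mathcal{H}$ with $\varprojlim_r B_{r,R}^*$, where $*$ is the continuous $R$-dual. It also makes $\dm{p}^{-1}U_p$ the transpose of $U$. The summands in (ii) are the kernel and image of $Q^*(U)$, so they are compatible as $r$ varies. Dualizing, we get
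\[
\mathcal{H}=\Hom_R(M_Q,R)\oplus\varprojlim_r K_r^*,
\]
where $Q^*(\dm{p}^{-1}U_p)$ is zero on the first summand and invertible on the second. Thus $\Hom_R(M_Q,R)$ is exactly the finite slope summand of $\mathcal{H}$ attached to $Q$.

The Hecke algebra of $M_Q$ acts on this summand by transposition. By Lemma \ref{adj}, for $\ell\nmid Np$ the transpose of $T_\ell$ is the geometric operator $\kappa(\ell)\ell^{-1}\dm{\ell}^{-1}T_\ell$. Duals of finite projective modules commute with base change and with direct factors. So these summands glue to a coherent sheaf $\cM^1$ on $\mathcal{C}$, in perfect duality with $\cM^0$ over $\mathcal{W}$.

The decompositions in (ii) commute with specialization. For $k\geq2$ we therefore have
\[
(\cM^0_k)^{<k-1}=\HH^0(Y^{m,\dagger},\omega^k)^{<k-1},\qquad
(\cM^1_k)^{<k-1}=\HH^1_c(Y^{\et,\dagger},\omega^{2-k}(-D))^{<k-1}.
\]
By Theorem \ref{classical}, restriction identifies the first space with $\HH^0(Y,\omega^k)^{<k-1}$. By Lemma \ref{transpose}, corestriction then identifies the second with $\HH^1(Y,\omega^{2-k}(-D))^{<k-1}$, and the pairing becomes the Serre duality pairing $\dm{f,wg}$ on $Y$. For $k\leq1$ all these spaces vanish, because the slopes are $\geq0$.
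\end{proof}

\end{document}
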